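# The rate of file synchronization under deletions: expansion to all orders, exponential convergence, and the high-deletion limit

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. uniform bits, written as $\pm1$. Let $(D_i)$ be an independent stationary Markov chain on $\{0,1\}$ with transition probabilities $P(0\to1)=\beta$ and $P(1\to0)=\alpha$, where $\alpha,\beta\in(0,1)$. Bit $X_i$ is deleted when $D_i=1$, which has probability $d=\beta/(\alpha+\beta)$. The decoder holds the surviving subsequence $y(X^n,D^n)$.

Let $R=R(\alpha,\beta)$ be the least rate at which an encoder that sees only $X^n$ can convey it with vanishing error probability. Deletions are i.i.d. when $\beta=1-\alpha=d$, and we then write $R_{\rm iid}(d)$. Throughout, $\log=\log_2$ and $h$ is the binary entropy.

### Previous results

Ma, Ramchandran and Tse [1] proved that for fixed $\alpha$,
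$$R=\beta\log\tfrac1\beta+a_1\beta+O(\beta^{2-\epsilon}),\qquad a_1=\frac{1+h(\alpha)}{\alpha}+\log e-C_*, \tag{1}$$
where $C_*=\sum_{l\ge1}2^{-l-1}l\log l$. I know of no later refinement of (1). Morozov and Duman [2] proved a coding theorem and numerical capacity bounds for Markov deletions.

For i.i.d. deletions, $1-R_{\rm iid}$ is the rate of uniformly random codes on the deletion channel, and more is known.

* As $d\to0$, Kanoria and Montanari [3] carried the analysis of this channel, including its capacity, to order $d^2$ with error $O(d^{3-\epsilon})$.
* Iyengar, Siegel and Wolf [4] expressed the rate through subsequence counts.
* As $d\to1$, Drmota, Szpankowski and Viswanathan [5] proved $1-R_{\rm iid}=O\big((1-d)^{4/3}\log\frac1{1-d}\big)$.
* Jeong and Pernice [6] proved $R_{\rm iid}<1$ for all $d<1$, with $1-R_{\rm iid}=\Omega((1-d)^{362})$. Their closed-form upper bound on $1-R_{\rm iid}$ is asymptotic to $(1-d)^3/(4\ln2)$.

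### New results

**Theorem 1 (all orders).** Fix $\alpha\in(0,1)$. There are a function $A$, holomorphic near $0$, and real numbers $a_1,a_2,\dots$ such that for every $K\geq1$, as $\beta\to0$,
$$R(\alpha,\beta)=A(\beta)\log\frac1\beta+\sum_{j=1}^Ka_j\beta^j+O(\beta^{K+1}).$$
All coefficients are given by the absolutely convergent series of Section 3. In particular,
$$R=\beta\log\frac1\beta+a_1\beta-\Big(2+\frac1\alpha\Big)\beta^2\log\frac1\beta+a_2\beta^2+O\Big(\beta^3\log\frac1\beta\Big),$$
with $a_1$ as in (1) and $a_2$ as in (10).

Thus the error in (1) has exact order $\beta^2\log(1/\beta)$ for every $\alpha$. The next theorem needs no smallness assumption.

**Theorem 2 (all parameters).** Let $\Delta_m$ be the explicit quantities defined in (3) and (4). For all $(\alpha,\beta)\in(0,1)^2$,
$$R=d+(1-d)\Big[h(\beta)+\frac{\beta h(\alpha)}{\alpha}-\sum_{m\ge2}\Delta_m\Big], \tag{2}$$
and $0\le\Delta_m\le Ce^{-cm}$, where $c,C>0$ are locally uniform in $(\alpha,\beta)$. Moreover $R<1$, and $R$ is $C^\infty$ on $(0,1)^2$.

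**Theorem 3 (i.i.d. deletions).**

(a) $R_{\rm iid}(d)-h(d)$ extends holomorphically to a complex neighbourhood of $[0,1)$. Its Taylor series at $0$ converges for $|d|<1/25$.

(b) As $d\to1$,
$$1-R_{\rm iid}(d)=(1+o(1))\,\frac{(1-d)^3}{12\ln2}.$$

I do not claim that $\sum_ja_j\beta^j$ converges in the bursty case. The results concern the uniform source, not channel capacity.

### Results used

Besides textbook facts, the proofs use two published results.

**(E1)** [1, Lemma 3] $\;R=d+\lim_n\frac1nH\big(y(X^n,D^n)\mid X^n,D_0,D_{n+1}\big)$.

**(E2)** (Ghosal and Lin [7, Theorem 1.1(a)], building on Das and Tsai.) Let $\mathcal Z$ solve $\partial_t\mathcal Z=\frac12\partial_{xx}\mathcal Z+\mathcal Z\xi$ with $\mathcal Z(0,\cdot)=1$, where $\xi$ is space-time white noise. Then $T^{-1}\ln E\,\mathcal Z(T,0)^\tau\to(\tau^3-\tau)/24$ as $T\to\infty$, for every $\tau>0$.

Only Theorem 3(b) uses (E2).

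## 2. An exact series

As in [4], we index by output bits. Let $B_1,B_2,\dots$ be i.i.d. and independent of $X=(X_i)$, with law
$$p(0)=1-\beta,\qquad p(a)=\beta\nu(a),\qquad \nu(a)=\alpha(1-\alpha)^{a-1}\quad(a\ge1).$$
Here $B_j$ is the number of bits deleted just before the $j$th surviving bit. Put
$$S_j=j+B_1+\dots+B_j,\qquad Y_j=X_{S_j},\qquad \mu=ES_1=\frac1{1-d}.$$

We identify a *pattern* $b\in\{0,1,\dots\}^m$ with its *path* $s_j(b)=j+b_1+\dots+b_j$. Let $|b|=\sum_j b_j$, and let $r(b)$ be the number of nonzero entries, called *bursts*. The probability of $b$ is
$$P(b)=(1-\beta)^m(1-\alpha)^{|b|}\theta^{r(b)},\qquad\theta=\frac{\alpha\beta}{(1-\alpha)(1-\beta)}.$$

For a word $x$ of length $m+|b|$, let $\mathcal A(b,x)$ be the set of patterns $b'$ of length $m$ with $|b'|=|b|$ and $x_{s_j(b')}=x_{s_j(b)}$ for all $j$. Let $N_i(b,x)$ count its members with $i$ bursts, and put $Z=\sum_iN_i\theta^i$.

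Given $\mathcal G_m=(X,Y^m,S_m)$, the pattern $B^m$ is distributed on $\mathcal A$ with weights $\theta^{r}/Z$. Hence
$$F_m:=H(B^m\mid\mathcal G_m)=\sum_bP(b)\,2^{-m-|b|}\sum_x\log\frac{Z(b,x)}{\theta^{r(b)}}. \tag{3}$$
Note that $F_0=F_1=0$. For $m\ge2$ define
$$\Delta_m=F_m-2F_{m-1}+F_{m-2}. \tag{4}$$

**Lemma 4.** We have $\Delta_m=I(B_1;B_m\mid\mathcal G_m)\ge0$. Formula (2) holds, and
$$1-R=(1-d)\lim_m\frac{I(X;Y^m)}m. \tag{5}$$

*Proof.* Revealing $B_1$ leaves a copy of the problem of length $m-1$, because $(X_{S_1+i})_{i\ge1}$ is uniform and independent of the pattern and of the earlier bits. So $H(B^m\mid\mathcal G_m,B_1)=F_{m-1}$. Likewise, revealing $B_m$ leaves entropy $F_{m-1}$, and revealing both leaves $F_{m-2}$. Therefore
$$I(B_1;B_m\mid\mathcal G_m)=2(F_m-F_{m-1})-(F_m-F_{m-2})=\Delta_m.$$
Since $F_m=\sum_{i=2}^m(m-i+1)\Delta_i$, we get
$$\Phi:=\sum_{m\ge2}\Delta_m=\lim_m F_m/m\le H(p). \tag{6}$$

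In (E1), dropping $D_0,D_{n+1}$ changes the entropy by at most 2. The word $y(X^n,D^n)$ is a prefix of the infinite output, and its length has mean $(1-d)n$ and variance $O(n)$. Replacing it by the prefix of length $m=\lfloor(1-d)n\rfloor$ therefore changes the entropy by $O(\sqrt n)$.

In the stationary chain, the gaps after the first surviving bit are i.i.d. with law $p$. Conditioning on the initial gap costs $O(1)$. Thus $R=d+(1-d)\lim_mH(Y^m\mid X)/m$.

Since $Y^m$ is uniform, this gives (5). It also gives (2), because $H(Y^m,S_m\mid X)=mH(p)-F_m$, $H(S_m)=O(\log m)$, and $H(p)=h(\beta)+\beta h(\alpha)/\alpha$. ∎

The following fact is proved by exposing the bits from left to right.

**Fact.** Any $l$ equations $X_u=X_v$, with $u<v$ and with distinct larger indices $v$, hold simultaneously with probability $2^{-l}$.

In particular, two paths $s,t$ read the same word from $X$ with probability $2^{-\#\{j:\,s_j\ne t_j\}}$, because $\max(s_j,t_j)$ is strictly increasing in $j$.

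## 3. Proof of Theorem 1

The method is a linked-cluster expansion. Constants in this section may depend on $\alpha$ and $K$.

### 3.1 Linked configurations

Let $Z^{(1)}$, $Z^{(m)}$ and $Z^{(1,m)}$ be the parts of the sum $Z(b,x)$ coming from patterns $b'$ with $b'_1=b_1$, with $b'_m=b_m$, and with both, respectively. By Lemma 4,
$$\Delta_m=E\log\frac{Z\,Z^{(1,m)}}{Z^{(1)}Z^{(m)}}.$$

The paths in $\mathcal A(b,x)$ are closed under pointwise minimum and maximum, so there is a least path and a greatest path. Suppose these agree at some $1\le j<m$. Then $\mathcal A$ is the product of a set of prefixes of length $j$ and a set of suffixes, and the logarithm vanishes. Otherwise call $\gamma=(m,b,x)$ *linked*. All sums over $\gamma$ below run over linked configurations with $m\ge2$.

Fix $b$ and let $k=|b|$. There are $\binom{m+k-1}{k}\le4^k(4/3)^m$ patterns with sum $k$. By the Fact and a union bound over pairs of paths, the proportion of words $x$ that are linked is at most
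$$\min\{1,\;2\cdot16^k(8/9)^m\}\le2\,\big(16^k(8/9)^m\big)^\epsilon\qquad(0<\epsilon\le1).$$
Write $n=m+|b|$, $r=r(b)$ and $w(\gamma)=(1-\alpha)^{|b|}2^{-n}$. Choose $\epsilon$ with $16^\epsilon(1-\alpha)<1$. Then for small enough $\eta,\theta_0>0$,
$$\sum_\gamma w(\gamma)\,\theta_0^r\,e^{\eta n}\le2\sum_m\Big[e^\eta\big(\tfrac89\big)^\epsilon\Big(1+\theta_0\sum_{a\ge1}\big(e^\eta16^\epsilon(1-\alpha)\big)^a\Big)\Big]^m<\infty. \tag{7}$$

### 3.2 The expansion

Each $\Pi\in\{Z,Z^{(1)},Z^{(m)},Z^{(1,m)}\}$ is a polynomial in $\theta$ with nonnegative integer coefficients, and its coefficient of $\theta^r$ is positive. Write $\Pi=\theta^{o(\Pi)}\tilde\Pi$ with $\tilde\Pi(0)\ge1$, so that $o(\Pi)\le r$. Put
$$\kappa_\gamma=o(Z^{(1)})+o(Z^{(m)})-o(Z)-o(Z^{(1,m)}),\qquad\lambda_\gamma(\theta)=\log\frac{\tilde Z\,\tilde Z^{(1,m)}}{\tilde Z^{(1)}\tilde Z^{(m)}}.$$
Then $|\kappa_\gamma|\le2n$. For $0\le\theta\le1$ we have $1\le\tilde\Pi\le2^n$, so $|\lambda_\gamma|\le2n$. For small $\beta>0$, (7) therefore justifies the rearrangement
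$$\Phi=V(\beta)\log\frac1\beta+\sum_\gamma w(\gamma)g_\gamma(\beta),$$
where
$$V(\beta)=\sum_\gamma w(\gamma)(1-\beta)^m\theta^r\kappa_\gamma,$$
$$g_\gamma(\beta)=(1-\beta)^m\theta^r\Big[\lambda_\gamma(\theta)+\kappa_\gamma\log\frac{(1-\alpha)(1-\beta)}\alpha\Big].$$
By (7), the series for $V$ converges uniformly in a complex disc around $0$, so $V$ is holomorphic there.

For small real $\beta\ge0$ we have $|g_\gamma|\le Cn\theta^r$. If $r>K$, then $\theta^r\le\theta_0^r(\theta/\theta_0)^{K+1}$. Hence the terms $w(\gamma)g_\gamma$ with $r>K$ sum to $O(\beta^{K+1})$.

Now let $r\le K$ and put $L=n^{2K+2}$. At most $n^{2j}$ patterns in $\mathcal A$ have $j$ bursts. So for $i\ge1$ the coefficient of $\theta^i$ in $\tilde\Pi/\tilde\Pi(0)$ is at most $n^{2(K+i)}\le L^i$. It follows that
$$|\tilde\Pi(\theta)/\tilde\Pi(0)-1|\le\tfrac12\qquad\text{for complex }|\theta|\le1/(3L).$$
Thus $g_\gamma$ is holomorphic and bounded by $Cn$ on a disc $|\beta|\le c/L$.

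By Cauchy's estimate, the $j$th Taylor coefficient of $g_\gamma$ has modulus at most $Cn(L/c)^j$. Its remainder after degree $K$ is therefore $O(n(L\beta)^{K+1})$ for $0\le\beta\le c/(2L)$. The same remainder bound holds for small real $\beta>c/(2L)$, because there it bounds $g_\gamma$ and its Taylor polynomial separately.

By (7), every power of $n$ is summable against $w(\gamma)$ over $r\le K$. Also $r\ge1$ for every linked $\gamma$. We conclude that
$$\Phi=V(\beta)\log\frac1\beta+\sum_{j=1}^Ku_j\beta^j+O(\beta^{K+1}),\qquad u_j=\sum_{\gamma:\,r\le j}w(\gamma)\,[\beta^j]g_\gamma, \tag{8}$$
where each series converges absolutely.

Rewrite (2) as
$$R=\frac1{1+\beta/\alpha}\Big[\beta\log\frac1\beta-(1-\beta)\log(1-\beta)+\beta\,\frac{1+h(\alpha)}\alpha-\Phi\Big]. \tag{9}$$
Together, (8) and (9) give the expansion in Theorem 1, with $A(\beta)=(\beta-V(\beta))/(1+\beta/\alpha)$.

### 3.3 The first two orders

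Restricting the argument above to one value of $m$ expands $\Delta_m$, with coefficients that are absolutely summable in $m$. As in (6), each coefficient of $\Phi$ is therefore the limit of $1/m$ times the corresponding coefficient of $F_m$.

For a function $f(b,x)$, let
$$\langle f\rangle_{m,r}=\sum_{b:\,r(b)=r}\Big(\prod_{j:\,b_j>0}\nu(b_j)\Big)E_xf(b,x),$$
where $b$ has length $m$ and $x$ is uniform. Then
$$F_m=\sum_r\beta^r(1-\beta)^{m-r}\langle\log(Z/\theta^r)\rangle_{m,r}.$$
For fixed $m$, the counts $N_i\le(|b|+1)^m$ have all moments, so we may expand term by term. Put $N_*=N_1$ if $N_1>0$ and $N_*=N_2$ otherwise. We get
$$F_m=\beta\langle\log N_1\rangle_{m,1}+\beta^2\langle\mathbf 1_{N_1>0}\rangle_{m,2}\log\frac{1-\alpha}{\alpha\beta}+\beta^2G_m+O_m\Big(\beta^3\log\frac1\beta\Big),$$
where
$$G_m=\langle\log N_*\rangle_{m,2}-(m-1)\langle\log N_1\rangle_{m,1}+\frac{\alpha\log e}{1-\alpha}\Big\langle\frac{N_2}{N_1}\Big\rangle_{m,1}.$$

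*One burst.* A burst of length $a$ can slide across index $j$ exactly when $X_j=X_{j+a}$. By the Fact, these events are independent with probability $1/2$. Up to truncation at the two ends, this gives $P(N_1=l)=l2^{-l-1}$. Dominated convergence yields $\langle\log N_1\rangle_{m,1}/m\to C_*$, as in [1].

*Two bursts.* Take bursts of lengths $a,a'$ separated by $l\ge1$ surviving bits. There are $m-l$ placements. After shifting indices, the offset $s_j-j$ equals $0$ for $j\le0$, equals $a$ for $1\le j\le l$, and equals $a+a'$ for $j>l$.

A pattern with one burst has offset $0$ for $j\le t$ and $a+a'$ for $j>t$. If some $t<0$ gives a member of $\mathcal A$, so does $t=0$. If some $t>l$ does, so does $t=l$. Hence $\{N_1>0\}=\bigcup_{t=0}^l\mathcal E_t$, where
$$\mathcal E_t=\{X_j=X_{j+a}\text{ for }1\le j\le t\}\cap\{X_{j+a}=X_{j+a+a'}\text{ for }t<j\le l\}.$$
The set of $t$ for which $\mathcal E_t$ occurs is an interval. So the indicator of the union is
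$$\sum_{t=0}^l\mathbf 1_{\mathcal E_t}-\sum_{t=1}^l\mathbf 1_{\mathcal E_{t-1}\cap\mathcal E_t}.$$
The Fact gives $P(\mathcal E_t)=2^{-l}$ and $P(\mathcal E_{t-1}\cap\mathcal E_t)=2^{-l-1}$. Thus $P(N_1>0)=(l+2)2^{-l-1}$ for all $a,a'$, and
$$\frac1m\langle\mathbf 1_{N_1>0}\rangle_{m,2}\longrightarrow\sum_{l\ge1}(l+2)2^{-l-1}=2.$$

Therefore $V(\beta)=2\beta^2+O(\beta^3)$, $u_1=C_*$, and $u_2=2\log\frac{1-\alpha}\alpha+\lim_m G_m/m$. In particular, this limit exists.

Substituting in (9) gives $A(\beta)=\beta-(2+1/\alpha)\beta^2+O(\beta^3)$, the value of $a_1$ in (1), and
$$a_2=-\frac{a_1}\alpha-\frac{\log e}2-2\log\frac{1-\alpha}\alpha-\lim_{m\to\infty}\frac{G_m}m. \tag{10}$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The union bound of Section 3 fails when deletions are frequent. We replace it by a fractional-moment argument of the kind used for directed polymers [8, 9]. The polymer viewpoint, and the use of a test that separates the true law from the independent law, appear for i.i.d. deletions in [6].

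Let $Q$ be the law under which $X$ and $Y$ are independent and uniform. Summing over paths of length $m$, define
$$W_{m,n}=2^m\sum_{s:\,s_m=n}P(s)\,\mathbf 1\{X_{s_j}=Y_j\text{ for all }j\le m\},$$
$$W_m=\sum_nW_{m,n},\qquad\rho_m=\sum_nE_Q\sqrt{W_{m,n}}.$$
For any event $\mathcal T$ determined by $(X,Y^m)$, we have $P(\mathcal T,\,S_m=n)=E_Q[\mathbf 1_{\mathcal T}W_{m,n}]$. Write $P_m(n)=P(S_m=n)$.

**Lemma 5.** We have $\Delta_m\le2\pi_m\log(e\mu/\pi_m)$ for a number $0\le\pi_m\le\min\{1,\,2\rho_m^{2/3}\}$.

*Proof.* Let $S'$ be a conditionally independent copy of the path $S$ given $\mathcal G_m$. Let $\mathcal E$ be the event that $S_j\ne S'_j$ for all $1\le j<m$, and put $\pi_m=P(\mathcal E)$.

Off $\mathcal E$, let $S''$ follow $S$ up to the first meeting and follow $S'$ afterwards. On $\mathcal E$, let $S''=S$. Swapping tails at the first meeting is a weight-preserving involution on pairs of paths. So $S''$ has the same conditional law as $S$.

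For the corresponding patterns, $B''_1=B_1$ always, and $B''_m=B'_m$ off $\mathcal E$. Hence
$$\Delta_m=H(B_1,B'_m\mid\mathcal G_m)-H(B_1,B''_m\mid\mathcal G_m)\le H(B'_m\mid B''_m)\le h(\pi_m)+\pi_mH(B'_m\mid\mathcal E).$$
A positive integer variable with mean $M$ has entropy at most $\log(eM)$, and $E[1+B'_m\mid\mathcal E]\le\mu/\pi_m$. Also $h(\pi_m)\le\pi_m\log(e/\pi_m)$. This gives the bound on $\Delta_m$.

Let $\widehat W_n\le W_{m,n}^2$ be the part of the double sum $W_{m,n}^2$ coming from pairs of paths that differ at every $1\le j<m$. By the Fact,
$$E_Q\widehat W_n\le4^m\,2^{-m}\,2^{-(m-1)}P_m(n)^2=2P_m(n)^2.$$
With the convention $0/0=0$, Hölder's inequality gives
$$\pi_m=\sum_nE_Q\frac{\widehat W_n}{W_{m,n}}\le\sum_nE_Q\big[\widehat W_n^{1/3}W_{m,n}^{1/3}\big]\le\Big(\sum_nE_Q\widehat W_n\Big)^{1/3}\rho_m^{2/3}\le2\rho_m^{2/3}.\qquad∎$$

**Lemma 6.** We have $\rho_{m+l}\le\rho_m\rho_l$. Moreover $\rho_m\le Ce^{-cm}$, locally uniformly on $(0,1)^2$.

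*Proof.* Split each path at step $m$. This writes $W_{m+l,n}$ as a sum over $k$ of $W_{m,k}$ times a shifted copy of $W_{l,n-k}$. The two factors use disjoint bits, so they are independent under $Q$. Subadditivity of the square root gives the first claim.

Next we show that $\rho_m\to0$. Let
$$M=\sum_{j\le m}\ \sum_{i\ge1:\,|i-\mu j|\le m^{2/3}}Y_jX_i,\qquad\mathcal T=\{M\ge m/2\}.$$
Under $Q$, $M$ is a centred quadratic polynomial in independent signs, with variance at most $3m^{5/3}$.

Under $P$, Bernstein's inequality shows that $\max_{j\le m}|S_j-\mu j|\le m^{2/3}$, except with probability $O(me^{-cm^{1/3}})$. Condition on such a path. Then $M-m$ is a centred quadratic polynomial in $X$ in which each monomial occurs at most twice. Its variance is therefore at most $6m^{5/3}$.

Bonami's inequality states that $\|f\|_\tau\le(\tau-1)\|f\|_2$ for such polynomials and all $\tau\ge2$. By Markov's inequality, $\epsilon_m:=Q(\mathcal T)+P(\mathcal T^c)$ decays faster than every power of $m$.

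Cauchy–Schwarz, applied separately on $\mathcal T$ and $\mathcal T^c$, gives $E_Q\sqrt{W_{m,n}}\le2\sqrt{\epsilon_m}$. Also $E_Q\sqrt{W_{m,n}}\le\sqrt{P_m(n)}$, which is at most $e^{-cn}$ for $n>2\mu m$ by Chernoff's bound. Hence
$$\rho_m\le4\mu m\sqrt{\epsilon_m}+O(e^{-cm})\longrightarrow0.$$

For fixed $m$, $\rho_m$ is continuous in $(\alpha,\beta)$, because $\sqrt{P_m(n)}$ has locally uniform exponential tails. So each parameter point has a neighbourhood and an $m_0$ with $\rho_{m_0}\le1/2$ throughout that neighbourhood. Submultiplicativity finishes the proof. ∎

Lemmas 4–6 give (2) and the bound $0\le\Delta_m\le Ce^{-cm}$. By Jensen's inequality,
$$I(X;Y^m)=E\log W_m\ge-2\log E_Q\sqrt{W_m}\ge-2\log\rho_m.$$
So (5) and Lemma 6 give $R<1$.

For smoothness, work on a closed disc in $(0,1)^2$ and put $n=m+|b|$ in (3). We have three bounds.

* Derivatives of $P(b)$ of order $j$ are $O(n^jP(b))$.
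* $0\le\log(Z/\theta^r)\le-\log P(b)=O(n)$.
* The $j$th derivative of $\ln Z$ with respect to $\ln\theta$ is a cumulant of a variable with values in $[0,m]$, so it is $O(m^j)$.

Thus $\|\Delta_m\|_{C^j}=O(m^{j+1})$ for every $j$. The interpolation inequality $\|f\|_{C^j}\le C_j\|f\|_{C^0}^{1/2}\|f\|_{C^{2j}}^{1/2}$ now shows that every $C^j$ norm of $\Delta_m$ decays exponentially in $m$. Hence $R$ is $C^\infty$. ∎

**Remark.** Theorem 2 gives $\Phi=F_m-F_{m-1}+O(e^{-cm})$. Discarding the terms with $m+|b|>2\mu m$ in (3) also costs $O(e^{-cm})$. So at any fixed $(\alpha,\beta)$, a deterministic sum of $\varepsilon^{-O(1)}$ terms gives $R$ to within $\varepsilon$.

## 5. Proof of Theorem 3(a)

For i.i.d. deletions $\theta=1$, and (2) reads
$$R_{\rm iid}(d)-h(d)=d-(1-d)\sum_{m\ge2}\Delta_m(d).$$
Given $S_m=m+k$, the pattern is uniform whatever the value of $d$. By Lemma 4,
$$\Delta_m(d)=(1-d)^m\sum_{k\ge0}\binom{m+k-1}k\delta_{m,k}\,d^k,$$
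where $\delta_{m,k}\in[0,\log(k+1)]$ is a conditional mutual information that does not depend on $d$. Thus $\Delta_m$ is holomorphic in the unit disc. Since $\delta_{m,k}\geq0$,
$$|\Delta_m(z)|\le\Big(\frac{|1-z|}{1-|z|}\Big)^m\Delta_m(|z|).$$
The ratio tends to 1 as $z$ approaches any point of $(0,1)$. By Theorem 2, $\sum_m\Delta_m(z)$ therefore converges uniformly in a complex neighbourhood of each such point.

For $|z|\le1/25$ the ratio is at most $13/12$. At $d=|z|$ we have
$$\rho_1^2=\frac12\Big(\sum_a\sqrt{p(a)}\Big)^2=\frac{1+\sqrt d}{2(1-\sqrt d)}\le\frac34.$$
Lemma 5 and $\rho_m\le\rho_1^m$ give $\Delta_m(|z|)=O(m(3/4)^{m/3})$, uniformly on this disc. Since $(13/12)^3\cdot\frac34<1$, the series converges uniformly there too. ∎

## 6. Proof of Theorem 3(b)

In this section entropies are in nats and $C$ denotes absolute constants. Put
$$q=1-d\le\tfrac12,\qquad\ell=\lceil q^{-2}\rceil,\qquad I_m=I(X;Y^m)=E_Q[W_m\ln W_m],\qquad\iota=\lim_m\frac{I_m}m.$$
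By (5), we must show that $\iota/q^2\to1/12$ as $q\to0$.

We first reduce to blocks whose length is a multiple of $\ell$. We then pass to the stochastic heat equation by the chaos method of Alberts, Khanin and Quastel [10]. Nakashima [11] used this two-step strategy for the free energy of polymers in an i.i.d. environment. Here the environment $Y_jX_s$ is dependent, so both steps need their own proofs.

### 6.1 Collision estimates

Let $\chi_j=\sum_sP_j(s)^2$. Parseval's identity and a change of variable give
$$\chi_j=\frac q{2\pi\sqrt j}\int_{|v|\le\pi\sqrt j/q}\Big(1+\frac{4d}{q^2}\sin^2\frac{qv}{2\sqrt j}\Big)^{-j}dv.$$
The integrand is at most $(1+2v^2/\pi^2)^{-1}$. It tends to $e^{-v^2}$ as $q\to0$ and $j\to\infty$. Therefore
$$\chi_j\le\frac{2q}{\sqrt j},\qquad\text{and}\qquad\chi_j\sim\frac q{\sqrt{4\pi j}}\quad\text{as }q\to0,\ j\to\infty. \tag{11}$$
Comparison with a Dirichlet integral gives
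$$\Sigma_k(m):=\sum_{0=j_0<\dots<j_k\le m}\ \prod_{i=1}^k\chi_{j_i-j_{i-1}}\le\frac{(2q\sqrt{\pi m})^k}{\Gamma(1+k/2)}. \tag{12}$$
An integer variable with variance at most $\sigma^2$, where $\sigma\ge1$, has entropy at most $\ln\sigma+C$. Since $\operatorname{Var}S_j\le j/q^2$ and $H(S_\ell)\ge-\ln\chi_\ell$, we get
$$\big|H(S_\ell)-\ln(\sqrt\ell/q)\big|\le C. \tag{13}$$

### 6.2 A finite-block bound that is uniform in $q$

**Lemma 7.** For every integer $T\ge1$ and $m=T\ell$,
$$I_m-\tfrac12\ln(T+2)-C\le m\iota\le I_m.$$

*Proof.* We have $H(Y_{m+1}^{m+l}\mid X,Y^m)\ge H(Y_{m+1}^{m+l}\mid X,B^m)=H(Y^l\mid X)$. So $I_m$ is subadditive, which gives the upper bound.

For the lower bound we reveal the block boundaries with noise. Extend $X$ to a two-sided sequence. Let $U_0,U_1,\dots$ be independent copies of $S_\ell$, independent of everything else. Put $\hat S_i=S_{im}-U_i$ for $0\le i<N$.

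The pair $\big((X_{\hat S_i+s})_{s\ge1},\,Y_{im+1}^{im+m}\big)$ has the law of $\big((X_s)_{s\ge1},\,Y_{\ell+1}^{\ell+m}\big)$. Hence
$$H(Y^{Nm}\mid X)\le I(B;\hat S)+H(Y^{Nm}\mid X,\hat S)\le H(\hat S)-NH(S_\ell)+NH(Y_{\ell+1}^{\ell+m}\mid X).$$
The variable $\hat S_0$ and each increment of $\hat S$ have variance at most $(T+2)\ell/q^2$. By (13),
$$H(\hat S)-NH(S_\ell)\le N\big(\tfrac12\ln(T+2)+C\big).$$
Dividing by $N$ and letting $N\to\infty$ gives
$$m\iota\ge I(X;Y_{\ell+1}^{\ell+m})-\tfrac12\ln(T+2)-C. \tag{14}$$

Now $I_m\le I_{\ell+m}$, and the blocks $Y^\ell$ and $Y_{\ell+1}^{\ell+m}$ are independent given $(X,S_\ell)$. By the chain rule and Jensen's inequality,
$$\begin{aligned}I_m-I(X;Y_{\ell+1}^{\ell+m})&\le\ell\ln2-H(Y^\ell\mid X,S_\ell)\\&=E\ln W_{\ell,S_\ell}+H(S_\ell)\\&\le\ln\sum_nE_QW_{\ell,n}^2+H(S_\ell).\end{aligned} \tag{15}$$
Let $S,S'$ be independent paths with the prior law. By the Fact,
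$$\sum_nE_QW_{\ell,n}^2=E\Big[\mathbf 1_{S_\ell=S'_\ell}\prod_{j=1}^{\ell}(1+\mathbf 1_{S_j=S'_j})\Big]=2\sum_{k\ge1}\ \sum_{0=j_0<\dots<j_k=\ell}\ \prod_{i=1}^k\chi_{j_i-j_{i-1}}.$$
In each term, one of the $k$ gaps is at least $\ell/k$. By (11) and (12), the sum is at most
$$\frac{4q}{\sqrt\ell}\sum_{k\ge1}k^{3/2}\,\Sigma_{k-1}(\ell)\le\frac{Cq}{\sqrt\ell}.$$
With (13), this bounds (15) by an absolute constant. Combining with (14) proves the lemma. ∎

### 6.3 The continuum limit

Write $\mathcal Z_T=\mathcal Z(T,0)$, with $\mathcal Z$ as in (E2).

**Lemma 8.** For fixed $T$, $I_{T\ell}\to E[\mathcal Z_T\ln\mathcal Z_T]$ as $q\to0$.

*Proof.* Let $m=T\ell$ and work under $Q$. Embed $(j,s)\in\mathbb Z^2$ in the plane at
$$(t,z)=\big(q^2j,\;q^2(s-j/q)\big).$$
Give it the cell $(t-q^2,t]\times(z-q^2,z]$. These cells tile the plane, so arrays can be viewed as step functions.

*Step 1: the noise.* For a compact rectangle $\Lambda\subset(0,\infty)\times\mathbb R$, put $\xi_q(\Lambda)=q^2\sum_{(j,s)\in\Lambda}Y_jX_s$. We claim that these variables converge jointly in law to the white noise values $\xi(\Lambda)$.

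Let $\psi$ be a linear combination of indicators of such rectangles. The corresponding combination of the $\xi_q(\Lambda)$ is $q^2\sum_jY_j\Xi_j$, where $\Xi_j=\sum_s\psi(t,z)X_s$. There are $O(q^{-2})$ nonzero $\Xi_j$, and each has $E\,\Xi_j^4=O(q^{-4})$. Moreover, $\Xi_j$ and $\Xi_{j'}$ use disjoint bits unless $|j-j'|=O(1/q)$.

So $q^4\sum_j\Xi_j^2$ has variance $O(q)$, and its mean tends to $\|\psi\|_2^2$. Also $q^8\sum_jE\,\Xi_j^4=O(q^2)$. Lyapunov's central limit theorem, applied conditionally on $X$, gives the limit $N(0,\|\psi\|_2^2)$. The Cramér–Wold device proves the claim.

*Step 2: the chaos expansion.* Call $((j_i,s_i))_{i\le k}$ a *chain* if $0<j_1<\dots<j_k$ and $0<s_1<\dots<s_k$. For an array $f$ supported on chains, set
$$J_k(f)=q^{2k}\sum_{\text{chains}} f\,\prod_{i=1}^kY_{j_i}X_{s_i}.$$
Distinct chains give distinct monomials. So $J_k$ is an $L^2$ isometry, and different values of $k$ give orthogonal variables.

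Since $2\cdot\mathbf 1\{X_s=Y_j\}=1+Y_jX_s$, expanding the product in $W_m$ gives
$$W_m=1+\sum_{k\ge1}J_k(f_{q,k}),\qquad f_{q,k}=\mathbf 1_{j_k\le m}\prod_{i=1}^kq^{-2}P_{j_i-j_{i-1}}(s_i-s_{i-1}),$$
where $j_0=s_0=0$. Note that $\|f_{q,k}\|_2^2=\Sigma_k(m)$.

Let $\varphi_t$ be the $N(0,t)$ density. The standard chaos expansion of the stochastic heat equation, after time reversal, is
$$\mathcal Z_T\overset{\rm law}=1+\sum_{k\ge1}\int f_k\,d\xi^{\otimes k},\qquad f_k=\mathbf 1_{0<t_1<\dots<t_k<T}\prod_{i=1}^k\varphi_{t_i-t_{i-1}}(z_i-z_{i-1}),$$
where $t_0=z_0=0$.

We have $P_j(s)=q\,P(\mathrm{Bin}(s-1,q)=j-1)$. In our scaling the binomial variance tends to infinity, so the de Moivre–Laplace local limit theorem gives $f_{q,k}\to f_k$ almost everywhere. By (11), the identity $\int\varphi_t^2=(4\pi t)^{-1/2}$, and dominated convergence, the $L^2$ norms also converge. Hence $f_{q,k}\to f_k$ in $L^2$.

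*Step 3: approximation.* Approximate $f_k$ in $L^2$ by a finite combination $\psi_k$ of indicators of products $\Lambda_1\times\dots\times\Lambda_k$, where the time intervals of the rectangles are disjoint and increasing. Let $\psi_{q,k}$ be $\psi_k$ sampled on the lattice, so that $\psi_{q,k}\to\psi_k$ in $L^2$.

Because $s=q^{-3}t+q^{-2}z$, the array $\psi_{q,k}$ is supported on chains once $q$ is small. Then $J_k(\psi_{q,k})$ is a fixed polynomial in finitely many $\xi_q(\Lambda)$, and $\int\psi_k\,d\xi^{\otimes k}$ is the same polynomial in the $\xi(\Lambda)$. By Step 1, these converge in law, jointly over finitely many $k$.

By the isometry, $\|J_k(f_{q,k})-J_k(\psi_{q,k})\|_2\to\|f_k-\psi_k\|_2$, which can be made arbitrarily small. By (12), the tails of the sum over $k$ are small in $L^2$, uniformly in $q$. So $W_m\to\mathcal Z_T$ in law.

Finally, (12) gives $\sup_qE_QW_m^2<\infty$. Hence $W_m\ln W_m$ is uniformly integrable, and the lemma follows. ∎

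### 6.4 Conclusion

The function $\tau\mapsto T^{-1}\ln E\mathcal Z_T^\tau$ is convex. Since $E\mathcal Z_T=1$, its derivative at $\tau=1$ is
$$\zeta_T:=T^{-1}E[\mathcal Z_T\ln\mathcal Z_T].$$
Derivatives of pointwise convergent convex functions converge wherever the limit is differentiable. So (E2) gives $\zeta_T\to(3-1)/24=1/12$.

For each fixed $T$, Lemmas 7 and 8 give
$$\zeta_T-\frac{\frac12\ln(T+2)+C}T\le\liminf_{q\to0}\frac\iota{q^2}\le\limsup_{q\to0}\frac\iota{q^2}\le\zeta_T.$$
Letting $T\to\infty$ shows that $\iota\sim q^2/12$. By (5), converted to bits,
$$1-R_{\rm iid}(d)=\frac{q\,\iota}{\ln2}\sim\frac{(1-d)^3}{12\ln2}.\qquad∎$$

## References

1. N. Ma, K. Ramchandran, D. Tse, *Efficient file synchronization: a distributed source coding approach*, arXiv:1102.3669.
2. R. Morozov, T. M. Duman, *Channels with Markov synchronization errors: information stability and capacity bounds*, arXiv:2401.16063.
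3. Y. Kanoria, A. Montanari, *Optimal coding for the deletion channel with small deletion probability*, arXiv:1104.5546.
4. A. R. Iyengar, P. H. Siegel, J. K. Wolf, *On the capacity of channels with timing synchronization errors*, arXiv:1302.2702.
5. M. Drmota, W. Szpankowski, K. Viswanathan, *Mutual information for a deletion channel*, Proc. IEEE ISIT, 2012.
6. R. Jeong, F. Pernice, *The random subsequence model and uniform codes for the deletion channel*, arXiv:2604.07234.
7. P. Ghosal, Y. Lin, *Lyapunov exponents of the SHE for general initial data*, Ann. Inst. H. Poincaré Probab. Statist., 2023; arXiv:2007.06505.
8. F. Comets, V. Vargas, *Majorizing multiplicative cascades for directed polymers in random media*, ALEA, 2006.
9. H. Lacoin, *New bounds for the free energy of directed polymers in dimension 1+1 and 1+2*, Comm. Math. Phys., 2010.
10. T. Alberts, K. Khanin, J. Quastel, *The intermediate disorder regime for directed polymers in dimension 1+1*, Ann. Probab., 2014.
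11. M. Nakashima, *Free energy of directed polymers in random environment in 1+1-dimension at high temperature*, Electron. J. Probab., 2019.
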